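\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\grad}{\bm{\nabla}}
\newcommand{\dv}{\bm{\nabla}\!\cdot\!}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bk}{{\bf k}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Vortex Distribution in an Inhomogeneous Superfluid at Any Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interior of a rotating trapped superfluid holds slightly fewer vortices than rigid-body rotation requires. Existing theories of this deficit are restricted to zero temperature. We derive it, with a proof, for the London model at any temperature and for a general trap, without assuming that the vortices form a lattice. For many vortices with small cores, the deficit is fixed by the internal energy of the uniform two-dimensional one-component plasma, evaluated at the local coupling. Smooth vortex counts have Gaussian fluctuations whose variance does not grow with the number of vortices. As a consequence, the deficit and its accompanying shear flow survive the melting of the lattice almost unchanged.
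\end{abstract}
\maketitle

Quantized vortices let a superfluid imitate rigid-body rotation. At angular velocity $\Omega$ they do so at Feynman's mean density $n_0=\omega/\pi$, where $\omega=m\Omega/\hbar$~\cite{Feynman}. In a trapped gas this rule is not exact. Sheehy and Radzihovsky~\cite{SR} predicted that a varying superfluid density $\rho(\br)$ shifts the vortex density by $(8\pi)^{-1}\ln(e^{-1}/\xi^2\omega)\nabla^2\ln\rho$, with $\xi$ the core size (see also Ref.~\onlinecite{Anglin}). The resulting dilation of the lattice has been measured~\cite{JILA}.

Later work carried this prediction to the lowest Landau level~\cite{LLL} and recast it in terms of the energy of a vortex in a deformed lattice~\cite{BPGW}. For the Gross-Pitaevskii functional, an inhomogeneous vortex density has been established at rotation rates comparable to the first critical one~\cite{CR}, and the lowest Landau level formula has recently been proved for a harmonic trap~\cite{DS}. All of these results concern zero temperature. Experiments, however, now reach the regime in which the lattice melts~\cite{Sharma}. Melting in a trap has been studied by elasticity theory and simulation~\cite{melting}, but we know of no theory of the vortex deficit in a thermally disordered array.

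In this paper we solve that problem for the London model used in Ref.~\onlinecite{SR}. We find that the mean vortex density at temperature $T$ is
\begin{align}
\bar n_v&=\frac{\omega}{\pi}+\frac{1}{8\pi}\dv\big(\kappa\,\grad\ln\rho\big),\label{main}\\
\kappa(\br)&=\ln\frac{1}{\xi(\br)^2\omega}+4u(\Gamma)-\frac{4}{\Gamma}.\label{kappa}
\end{align}
Here $\xi(\br)\propto\rho^{-1/2}$ is the local core size and $\Gamma(\br)=2\pi\hbar^2\rho(\br)/mk_BT$ is the local coupling. The function $u(\Gamma)$ is the Coulomb energy per particle of the \emph{uniform} one-component plasma, defined below. For smooth averages, the error in Eq.~(\ref{main}) tends to zero in the limit of many vortices with small cores, so that every term in $\kappa$ is significant. The formula holds whether the array is solid, liquid, or solid in one part of the cloud and liquid in another.

The mechanism is a balance of forces. The free energy $\mu(\br)$ needed to add a vortex varies with $\rho$, and the force $-\grad\mu$ must be cancelled by the Magnus force of a mean superflow. The curl of that flow is the correction in Eq.~(\ref{main}). At $T=0$ this is the reasoning of Refs.~\onlinecite{SR,BPGW}. The difficulty is to justify it without knowing how the vortices are arranged, because the correction involves only a few of the $N$ vortices and is far smaller than the error of a local density approximation.

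Two further results follow from the proof. The fluctuations of a smooth vortex count are Gaussian, with a variance independent of $N$. Also, the zero-temperature formula applies to metastable arrays, such as polycrystals, with an error controlled by their excess energy per vortex. We first define the model and state these results precisely, then prove them, and finally apply them to a harmonic trap.

We set $\hbar=m=k_B=1$. The superfluid fills a bounded, simply connected planar region $D$ with a smooth boundary. Its density $\rho$ is smooth up to the boundary and obeys $\rho\ge c\,d$, where $c>0$ and $d(\br)$ is the distance to the boundary. This includes both a Thomas-Fermi (TF) cloud and a hard-walled container. Each vortex carries vorticity $2\pi\chi_a$, where $\chi_a(\br)=a^{-2}\chi(\br/a)$ and $\chi\ge0$ is smooth, radial, normalized, and supported in the unit disc. We define the core size by
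\be
\ln\xi=\iint\chi_a(\br)\chi_a(\br')\ln|\br-\br'|,\label{xi}
\ee
so that an isolated vortex in a uniform fluid has energy $\pi\rho\ln(r/\xi)$ within a radius $r\ge a$.

Write the rotating-frame velocity as ${\bf v}=\hat z\times\bG$. The London energy of a configuration $X=\{\br_1,\dots,\br_N\}$ in $D$ is
\be
E(X;n)=\min\Big\{\frac12\int_D\rho|\bG|^2:\ \dv\bG=2\pi\nu\ \text{in }D\Big\},\label{E}
\ee
where $\nu=\sum_i\chi_a(\br-\br_i)-n$. The physical background is $n=n_0$, but we shall need to vary it. The minimizing flow satisfies $\dv(\rho{\bf v})=0$, so Eq.~(\ref{E}) includes the distortion of each vortex's flow by the density gradient. Brackets denote averages with the Gibbs weight $e^{-H/T}\prod_i d^2r_i$, where
\be
H=E+\sum_iU(\br_i).
\ee
At $T=0$ they denote evaluation in any ground state.

The potential $U$ may be rather general. For a condensate the appropriate choice is
\be
U=\frac{\pi\rho}{2}\ln\frac{\rho}{\rho_0}-T\ln\rho.\label{U}
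\ee
The first term replaces $\xi$ in the vortex self-energy by $\xi(\br)=\xi\sqrt{\rho_0/\rho}$, with $\rho_0$ a reference density. The second supplies the correct phase-space measure. Since the Magnus force is proportional to $\rho$, vortex dynamics preserves $\prod_i\rho(\br_i)d^2r_i$.

The one-component plasma consists of $M$ unit point charges in a disc of radius $\sqrt M$ with a uniform neutralizing background, all interacting through $-\ln r$. If $W$ is its total energy, let
\be
f_M(\Gamma)=-\frac{1}{\Gamma M}\ln\overline{e^{-\Gamma W}},\qquad f_M(\infty)=\frac{\min W}{M},
\ee
where the bar is an average over independent uniform positions. The limit $f=\lim_{M\to\infty}f_M$ exists~\cite{Sari}; we obtain it again below, with a rate. The function $\Gamma f$ is concave, and $u=d(\Gamma f)/d\Gamma$, with $u(\infty)=f(\infty)$. Finally, put $N_0=n_0|D|$, $\eps=a\sqrt{n_0}$, $L=\ln(1/\eps)$, and
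\be
\mu(\br)=\frac{\pi\rho}{2}\Big[\ln\frac{e^{-1}}{\xi^2\omega}+4f\Big(\frac{2\pi\rho}{T}\Big)\Big]+U.\label{mu}
\ee

\emph{Theorem.} Fix $D$, $\rho$, $\chi$, constants $p$ and $B$, and a smooth vector field $\bY$ and function $\varphi$, both compactly supported in $D$. Suppose that $N$ is large, $|N-N_0|\le N_0^{1/2}\ln N_0$, $N^{-p}\le\eps\le1/2$, and $0\le T\le B$. Suppose also that $U\in C^2(D)$ satisfies
\begin{gather}
-BL\le U\le BL(1+|\ln\rho|),\nonumber\\
\rho|\grad U|+\rho^2|\grad\grad U|\le BL.\label{Uhyp}
\end{gather}
Let $\Delta=\eps\sqrt L+N^{-1/400}$. Then the following hold, with constants that depend only on the fixed data.

(i) The mean flow is $\rho\langle{\bf v}\rangle=\hat z\times\grad\mu/2\pi$, in the sense that
\be
2\pi\int\rho\langle\bG\rangle\cdot\bY=-\int\mu\,\dv\bY+O(\Delta).\label{flow}
\ee

(ii) The count ${\cal N}=\sum_i\varphi(\br_i)-n_0\int\varphi$ has mean
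\be
\langle{\cal N}\rangle=\frac{1}{4\pi^2}\int\mu\,\dv\Big(\frac{\grad\varphi}{\rho}\Big)+O(\Delta),\label{count}
\ee
and for $|s|\le B$,
\be
\ln\big\langle e^{s({\cal N}-\langle{\cal N}\rangle)}\big\rangle=\frac{s^2T}{8\pi^2}\int\frac{|\grad\varphi|^2}{\rho}+O(\Delta).\label{clt}
\ee

(iii) At $T=0$, Eqs.~(\ref{flow}) and (\ref{count}) hold for every critical point of $H$ whose energy exceeds the minimum by at most $\gamma N$, where $\gamma\le L$, if $\Delta$ is replaced by $\Delta+\sqrt{\gamma L}$.

The potential (\ref{U}) satisfies Eq.~(\ref{Uhyp}), and for it $\grad\mu=(\pi/2)\kappa\grad\rho$. Equation~(\ref{count}) is therefore the precise form of Eq.~(\ref{main}). It contains only $f$, so it remains meaningful at a phase transition.

The proof estimates in two ways how the free energy changes when the background $n$ is made nonuniform. One estimate is a local density approximation, and the other comes from moving the vortices along with the background. This strategy was developed for a plasma in a uniform medium, with a single coupling $\Gamma$~\cite{LS,BBNY}. The division into screened cells follows ideas of Refs.~\onlinecite{SS,AS}, and the final comparison is a version of Griffiths' argument~\cite{Griffiths}. What must be added here is the treatment of a medium that varies, and may vanish at the edge, uniformly down to $T=0$.

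During the proof we measure lengths in units of $n_0^{-1/2}$, which leaves energies unchanged. Then $n_0=1$, $\omega=\pi$, $a=\eps$, the area of $D$ is $\Lambda^2=N_0$, and $|\grad\rho|\le C/\Lambda$. We write $\bx$ for positions, $\chi_i=\chi_\eps(\bx-\bx_i)$, $\|\cdot\|$ for the $L^2$ norm, and $C,c$ for positive constants. For a probability law $P$ of configurations, let $I(P)\ge0$ be its relative entropy with respect to the Poisson process of unit intensity. It is superadditive over disjoint regions. The Gibbs state minimizes
\be
\cF(P;n)=\langle H\rangle_P+TI(P)
\ee
among $N$-vortex laws, and we call the minimum $F[n]$. At $T=0$ all entropy terms are omitted.

The first estimate is the following. Let $|n-1|\le1/4$, $|\grad n|\le C/\Lambda$, and $\int_Dn=N_0$. Then
\be
F[n]=\int_D\big[\psi(\rho,n)+Un\big]+O\big((\eps^2+\eta)\Lambda^2\big),\label{lda}
\ee
where $\eta=\delta^{1/2}\cL^2$, $\cL=\ln(1/\delta)$, $\delta=\Lambda^{-1/40}$, and
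\begin{align}
\psi(\rho,n)={}&T(n\ln n-n+1)\nonumber\\
&+2\pi\rho n\big[f(2\pi\rho/T)-\tfrac14\ln(\xi^2\omega n)\big].\label{psi}
\end{align}
Note that $\mu=\partial_n\psi(\rho,1)+U$.

To prove Eq.~(\ref{lda}) we bound the free energy from below and above by the same cell problem. We shall also apply these bounds to a uniform disc, so we derive them under wider assumptions:
\begin{gather*}
\delta^{-40}\le\Lambda\le\delta^{-100},\quad L\le C\cL,\quad \tfrac12\le n\le2,\quad\rho\le C,\\
|\grad n|+|\grad\rho|\le C/\Lambda,\quad \big|N-\textstyle\int_Dn\big|\le C\Lambda\cL,
\end{gather*}
with $\delta$ small and $\rho\ge c\delta$ wherever $d\ge\delta\Lambda$. The auxiliary scales are
\be
\ell=\delta^{-16},\qquad\lambda=\delta\ell,\qquad w=\delta^{-7}.
\ee

Two elementary facts will be used repeatedly. First, let $\bk_r$ be the radial field with divergence $2\pi[\delta^{(2)}(\bx)-\chi_r]$. It vanishes for $|\bx|>r$ and is bounded by $1/|\bx|$. For any $\beta\in L^2$,
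\be
\beta=\chi_r*\beta+\frac{\dv(\bk_r*\beta)}{2\pi},\quad\|\bk_r*\beta\|\le2\pi r\|\beta\|.\label{smooth}
\ee
Second, the field controls the number of close pairs. Test $\dv\bG=2\pi\nu$ against a cutoff equal to one on a disc of radius $2r\ge2\eps$ and zero beyond radius $3r$. This shows that the concentric disc of radius $r$ holds at most $C(r^2+\|\bG\|)$ vortices, with the norm taken over the largest disc. Squaring and summing over a cover of a set $A$ gives, for $\eps\le r\le4$,
\be
\#\{(i,j):\bx_i\in A,\ |\bx_i-\bx_j|\le r\}\le C\!\int_{A'}\!(1+|\bG|^2).\label{pairs}
\ee
Here $i=j$ is counted, and $A'\subset D$ is the $7r$-neighborhood of $A$.

The cell problem is posed on a square $Q$ of side $\ell$, with a constant background $n\in[1/4,2]$ and any number of vortices. Let $\nu_Q=\sum_{\bx_i\in Q}\chi_i-n1_Q$, and let $S_Q$ be the layer within distance 5 of $\partial Q$. Consider all decompositions, on the whole plane,
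\be
2\pi\nu_Q=\dv(\bG_Q+\bG_Q')+\tau_Q,\label{decomp}
\ee
in which $\bG_Q$ vanishes outside $Q$, while $\bG'_Q$ and $\tau_Q$ vanish outside $S_Q$. Define
\begin{gather}
e_Q=\min\big\{\tfrac12\|\bG_Q\|^2+\lambda\|\bG_Q'\|^2+\lambda\|\tau_Q\|^2\big\},\label{eQ}\\
g(\rho,n)=\ell^{-2}\inf_P\big[\rho\langle e_Q\rangle_P+TI(P)\big].\label{g}
\end{gather}
Thus flux may leak out of the cell, but at a price.

We have $0\le g\le CL$. To see this, pack $Q$ with squares of area $1/n$ and place one vortex uniformly in each, which gives $I\le C\ell^2$. The charge of each small square is the divergence of a field of squared norm at most $CL$ that vanishes beyond unit distance from it. Assign the $O(\ell)$ fields that protrude from $Q$ to $\bG'_Q$, and the uncovered background to $\tau_Q$. Then $e_Q\le CL(\ell^2+\lambda\ell)\le CL\ell^2$.

We now bound the free energy from below. Lay down a grid of squares of side $\ell$, and keep the cells that lie in the region $d>\delta\Lambda$. They cover all but an area $C\delta\Lambda^2$. Let $\rho_Q$ and $n_Q$ be the cell averages. Within distance $2w$ of $Q$ we have $|\rho/\rho_Q-1|\le C\ell/\delta\Lambda\le C\delta$.

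Take any configuration and its minimizing field $\bG$. Let $0\le\zeta\le1$ be a cutoff in $Q$ with bounded gradient, equal to zero within distance 1 of $\partial Q$ and to one at depths greater than 2. With $\beta=\sum_{\bx_i\in Q}(1-\zeta)\chi_i$ and cell background $n_Q$,
\be
\nu_Q=\zeta\nu+\beta-(1-\zeta)n1_Q+(n-n_Q)1_Q .
\ee
The last term is neutral. Solving a Neumann problem in $Q$ writes it as $\dv\bG_1/2\pi$, with $\|\bG_1\|\le C\ell^3/\Lambda\le C\delta\ell$. By Eq.~(\ref{smooth}), an admissible decomposition is
\begin{gather*}
\bG_Q=\zeta\bG+\bG_1,\qquad\bG'_Q=\bk_1*\beta,\\
\tau_Q=2\pi\chi_1*\beta-\grad\zeta\cdot\bG-2\pi(1-\zeta)n1_Q .
\end{gather*}
Only vortices within distance 3 of $\partial Q$ contribute to $\beta$. Each adds to $\bG'_Q$ and $\tau_Q$ a term of squared norm at most $CL$, supported within distance $3/2$ of the vortex. Equation~(\ref{pairs}) therefore gives
\be
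e_Q\le\frac{1+\delta}{2}\int_Q|\bG|^2+C\delta\ell^2+C\lambda L\!\int_{S'_Q}\!(1+|\bG|^2),
\ee
where $S_Q'$ is a layer of bounded width around $\partial Q$.

Multiply by $\rho_Q$, sum over cells, and average over translations of the grid, denoting this average by Av. A given point lies in one of the layers for a fraction $C/\ell$ of the translations, and $\lambda/\ell=\delta$. Hence
\be
{\rm Av}\sum_Q\rho_Qe_Q\le(1+C\delta L)E+C\delta L\Lambda^2 .
\ee
Superadditivity of $I$, the definition (\ref{g}), and $g\le CL$ now imply, for every law $P$,
\be
\langle E\rangle_P+TI(P)\ge{\rm Av}\sum_Q\ell^2g(\rho_Q,n_Q)-C\eta\Lambda^2.\label{lower}
\ee

For the upper bound we construct a state. The vortices in each cell will neutralize slightly less than the background there, and a dilute random set of extra vortices will cancel the remainder together with the leaked charge.

Fix a grid. In each cell, independently, sample the Gibbs law of the problem (\ref{g}) with background $n_Q-\delta$, conditioned on $\rho_Qe_Q\le\ell^2g+T+1$. The cell partition function is $e^{-\ell^2g/T}$, and the reference Poisson measure has mass one. The excluded configurations thus carry at most a fraction $1/e$ of the weight, and conditioning raises the cell free energy by at most $T$. At $T=0$ we simply take a configuration that meets the condition. In either case $\rho_Qe_Q\le CL\ell^2$.

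Take the optimal decomposition (\ref{decomp}) and set $\sigma_Q=\chi_w*\tau_Q/2\pi$. A disc of radius $w$ meets $S_Q$ in an area at most $Cw$, so
\be
\sup|\sigma_Q|^2\le\frac{C\|\tau_Q\|^2}{w^3}\le\frac{CL\ell^2}{\delta\lambda w^3}=CL\delta^3 .\label{sigma}
\ee
By Eq.~(\ref{smooth}), $2\pi\sum_Q(\nu_Q-\sigma_Q)=\dv\bar\bG$, where
\be
\bar\bG=\sum_Q\Big(\bG_Q+\bG'_Q+\frac{\bk_w*\tau_Q}{2\pi}\Big)\label{Gbar}
\ee
is compactly supported in $D$. Let $n_e$ be the charge $N-\int_Dn$ spread uniformly over the strip $d<\delta\Lambda$, and define on $D$
\be
n_a=n+n_e-\sum_Q\big[(n_Q-\delta)1_Q+\sigma_Q\big].
\ee
At most four $\sigma_Q$ overlap at any point. Equation~(\ref{sigma}) then shows that $n_a$ lies in $[\delta/2,2\delta]$ on the cells and in $[1/4,3]$ elsewhere. Its integral $N_a\le C\delta\Lambda^2$ equals $N$ minus the number of cell vortices, and so is an integer. We complete the state by adding $N_a$ independent vortices with probability density $n_a/N_a$.

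An admissible field for this state is $\sum_Q\bG_Q$ plus four corrections. We list them with bounds on their mean values of $\int_D\rho|\cdot|^2$.

(a) The remaining terms of Eq.~(\ref{Gbar}) give at most $C\sum_Q\rho_Qw^2e_Q/\lambda\le C\delta L\Lambda^2$.

(b) The field of $n_e$, with zero potential on $\partial D$, gives at most $C(\delta\Lambda)^2\|n_e\|^2\le C\delta\cL^2\Lambda^2$, by Poincar\'e's inequality in the strip.

(c) The field $-\bk_\eps*n_a$, which converts $n_a$ into $\chi_\eps*n_a$, gives at most $C\delta\Lambda^2$.

(d) The free-space field of the added vortices, less its conditional mean, is a sum of $N_a$ independent centered terms. It gives at most $CN_a(L+\ln\Lambda)\le C\delta\cL\Lambda^2$.

The main term obeys $\frac12\int\rho|\sum_Q\bG_Q|^2\le(1+C\delta)\sum_Q\rho_Qe_Q\le CL\Lambda^2$. The triangle inequality therefore yields $\langle E\rangle\le\sum_Q\rho_Q\langle e_Q\rangle+C\eta\Lambda^2$.

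It remains to bound the entropy. Take densities with respect to the measure $\sum_kd^{2k}x/k!$ on unordered configurations, so that $I$ is the mean logarithm of the density plus the area. The added vortices have conditional density $N_a!\prod_j[n_a(\bx_j)/N_a]\le3^{N_a}$. Forgetting which vortices were added raises the mean logarithm by at most the logarithm of the number of possible subsets, which is at most $C\delta\Lambda^2\ln(N+1)$. So $I$ exceeds the sum of the cell values by at most $C\delta\cL\Lambda^2$, and our state satisfies
\be
\langle E\rangle+TI\le\sum_Q\ell^2g(\rho_Q,n_Q-\delta)+C\eta\Lambda^2.\label{upper}
\ee

We next identify $g$ by applying both bounds to the plasma. Let $\rho\ge c\delta$ and $n$ be constant, and let $D$ be a disc of area $M/n$ containing $N=M$ point charges with energy
\be
H_{\rm pl}=2\pi\rho W-\pi\rho M\ln\xi .
\ee
Rescaling to density $1/\pi$ changes $W$ by the constant $\frac M4\ln(\pi n)$. By Stirling's formula the free energy per area is then $\psi_M(\rho,n)+O(M^{-1}\ln M)$, where $\psi_M$ is Eq.~(\ref{psi}) with $f_M$ in place of $f$.

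For the lower bound, smear each charge with $\chi_\eps$~\cite{LN}. Since $-\ln r$ is superharmonic, no pair energy increases. The interaction with the background changes by $O(\eps^2)$ per charge, and the self-energy is given by Eq.~(\ref{xi}). Thus $H_{\rm pl}\ge E-C\eps^2M$, and Eq.~(\ref{lower}) applies.

For the upper bound, use the state just constructed, in which now $n_e=0$. Displace each cell vortex independently with law $\chi_\eps$, and regard all vortices as points. The displacement is a convolution of the joint density, so the entropy bound still holds. Given the undisplaced cell configurations, the mean charge is $\dv\bar\bG/2\pi$. Its free-space field has norm at most $\|\bar\bG\|$, and independence gives
\begin{align*}
\langle H_{\rm pl}\rangle\le{}&\frac\rho2\|\bar\bG\|^2-\pi\rho N_a\ln\xi\\
&+\frac{\pi\rho}{N_a}\iint n_a(\bx)n_a(\bx')\ln|\bx-\bx'| .
\end{align*}
The last two terms are at most $CN_a\cL$. Hence Eq.~(\ref{upper}) also holds for $H_{\rm pl}$.

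Let $M_\delta=\lceil2\delta^{-80}\rceil$. For $M_\delta\le M\le M_\delta^2$ and $1/2\le n\le3/2$ we have shown that
\be
\psi_M(\rho,n+\delta)-C\eta\le g(\rho,n)\le\psi_M(\rho,n)+C(\eta+\eps^2).
\ee
Together with $0\le g\le CL$, this gives $\rho|f_M|\le CL$. Consequently $\psi_M$ is Lipschitz in $n$ with constant $CL$, and $|g-\psi_M|\le C(\eta+\eps^2)$.

Now $f_M$ does not depend on $\eps$, and $g$ does not depend on $M$. Choosing $\eps=\delta$ shows that $\rho f_M$ varies by at most $C\eta$ over $M_\delta\le M\le M_\delta^2$. Summing this bound along the sequence $M_\delta,M_\delta^2,M_\delta^4,\dots$ proves that $f$ exists and that $\rho|f_M-f|\le C\eta$. Choosing $\eps=1/2$ and letting $\delta\to0$ shows that $\rho|f|\le C$ for all $0<\rho\le C$. Returning to the given $\eps$, we obtain
\be
|g(\rho,n)-\psi(\rho,n)|\le C(\eta+\eps^2).\label{ident}
\ee
Because $\rho f(2\pi\rho/T)$ is bounded and concave in $\rho$, its derivative is $O(1/\rho)$. Also $|\psi|\le CL$. The cell sums in Eqs.~(\ref{lower}) and (\ref{upper}) therefore equal $\int_D\psi$ to within $C(\eta+\eps^2)\Lambda^2$.

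To finish the proof of Eq.~(\ref{lda}) we include $U$. Adding the constant $BL$ changes its two sides equally, up to $O(L\Lambda\cL)$, so we may assume $U\ge0$. Let $U_1$ be $U$ times a cutoff that rises from 0 at $d=\delta\Lambda$ to 1 at $d=2\delta\Lambda$. By Eq.~(\ref{Uhyp}), $|\grad U_1|\le C\cL^2/\delta\Lambda$ and $\int(U-U_1)n\le C\delta\cL^2\Lambda^2$. Moreover,
\be
\Big|\int U_1\nu\Big|=\frac{1}{2\pi}\Big|\int\bG\cdot\grad U_1\Big|\le\delta E+C\cL^4\delta^{-4}.
\ee
It follows that $\sum_iU(\bx_i)\ge\int Un-\delta E-C\eta\Lambda^2$ for every configuration, which suffices for the lower bound.

In the trial state, averaging over the added vortices gives
\[
\Big\langle\sum_iU(\bx_i)\Big\rangle-\int Un=\int Un_e+\sum_Q\Big\langle\int U\,(\nu_Q^{\rm pt}-\sigma_Q)\Big\rangle,
\]
where $\nu_Q^{\rm pt}$ is $\nu_Q$ with unsmeared vortices. The first term is $O(\Lambda\cL^3)$. Each measure $\nu^{\rm pt}_Q-\sigma_Q$ is neutral and has total variation at most $C\ell^2$, and $U$ varies by at most $CL\ell/\delta\Lambda$ on its support. The right side is thus $O(\eta\Lambda^2)$. This proves Eq.~(\ref{lda}).

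We turn to the second estimate. Rescale the test field to $\Lambda\bY(\bx/\Lambda)$, keep the name $\bY$ for it, and set
\be
b=-\dv\bY,\qquad n_t=1+tb,\qquad|t|\le t_0,
\ee
with $t_0$ a small constant. The flow $\Phi_t$ of the velocity field $\bY/n_t$ carries the uniform background to $n_t$, by the continuity equation~\cite{Moser}. It is the identity outside the support of $\bY$. Its Jacobian matrix $J_t$ and the first two $t$ derivatives of $J_t$ are bounded uniformly in $\Lambda$.

Let $P$ be the Gibbs state for $n=1$, or the critical point in part (iii). Let $P_{t'}$ be its image when every vortex is moved by $\Phi_{t'}$, and write $\cF(t',t)=\cF(P_{t'};n_t)$. The energy $E$ is a continuous quadratic form in $\nu\in L^2(D)$, and $\nu$ depends smoothly on the positions and on $t$. Also $I(P_{t'})=I(P)-\langle\sum_i\ln\det J_{t'}(\bx_i)\rangle$. So $\cF(t',t)$ is twice differentiable, and at the origin
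\be
\partial_{t'}\cF=0,\qquad\partial_t\cF=2\pi\int\rho\langle\bG\rangle\cdot\bY.\label{first}
\ee
The first identity expresses the stationarity of $P$. The second holds because $\bG+2\pi t\bY$ is admissible for $n_t$ and optimal at $t=0$.

Changing the background alone would cost an energy of order $t^2\Lambda^4$. We now show that changing it together with the vortices costs only $t^2L\Lambda^2$ beyond first order. Pull back the displaced cores by defining
\be
\chi_i^t(\bx)=\chi_\eps\big(\Phi_t(\bx)-\Phi_t(\bx_i)\big)\det J_t(\bx).
\ee
This function differs from $\chi_i$ only for vortices within $2\eps$ of the support of $\bY$. It has unit mass and is supported within $2\eps$ of $\bx_i$. Its first two $t$ derivatives are bounded by $C\eps^{-2}$, since those of $\Phi_t(\bx)-\Phi_t(\bx_i)$ are $O(|\bx-\bx_i|)$.

Solve the Neumann problem in the disc of radius $2\eps$ about $\bx_i$ to obtain a field ${\bf h}_i$ with $\dv{\bf h}_i=2\pi(\chi_i^t-\chi_i)$, extended by zero. Then ${\bf h}_i=0$ at $t=0$, and $\|\partial_t^k{\bf h}_i\|\le C$ for $k\le2$. Since $\rho\ge c$ near the support of $\bY$, Eq.~(\ref{pairs}) with $r=4\eps$ gives
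\be
\Big\|\partial_t^k\sum_i{\bf h}_i\Big\|^2\le C(E+\Lambda^2),\qquad k\le2 .
\ee
Put $\tilde\bG=\bG+\sum_i{\bf h}_i$. The field whose value at $\Phi_t(\bx)$ is $J_t\tilde\bG(\bx)/\det J_t$ is admissible for the displaced vortices with background $n_t$. Therefore
\be
E(\Phi_tX;n_t)\le\frac12\int_D\rho\big(\Phi_t(\bx)\big)\frac{|J_t\tilde\bG|^2}{\det J_t}.\label{trial}
\ee
The two sides agree at $t=0$ and are differentiable, so their first derivatives agree there as well. The second derivative of the right side is at most $C(E+\Lambda^2)$. Those of the $U$ term and of the entropy term are at most $CL\Lambda^2$. Finally, $\langle E\rangle\le CL\Lambda^2$, by Eq.~(\ref{lda}), $I\ge0$, $U\ge-BL$, and $\gamma\le L$. Using $F[n_t]\le\cF(t,t)$ and Eq.~(\ref{first}), we reach the second estimate,
\be
F[n_t]-F[1]\le2\pi t\int\rho\langle\bG\rangle\cdot\bY+Ct^2L\Lambda^2+\gamma N,\label{second}
\ee
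where $\gamma=0$ for the Gibbs state.

On the other hand, $\partial_n^2\psi$ is bounded, so Eq.~(\ref{lda}) gives
\be
F[n_t]-F[1]\ge t\int\mu b-C(t^2+\eps^2+\eta)\Lambda^2 .
\ee
Comparing the two inequalities for both signs of $t$ yields
\be
\frac{1}{\Lambda^2}\Big|2\pi\!\int\!\rho\langle\bG\rangle\cdot\bY-\!\int\!\mu b\Big|\le C|t|L+C\frac{\eps^2+\eta+\gamma}{|t|}.
\ee
Choose $|t|=c[(\eps^2+\eta+\gamma)/L]^{1/2}$. Since $\sqrt{\eta L}\le CN^{-1/400}$, the right side is $O(\Delta+\sqrt{\gamma L})$. Restoring the original units removes the factor $\Lambda^{-2}$ and gives Eq.~(\ref{flow}).

For $\bY=\grad\varphi/\rho$, the left side of Eq.~(\ref{flow}) is $-4\pi^2\langle\int\varphi\nu\rangle$. As $\chi$ is radial, $\int\varphi\nu$ differs from ${\cal N}$ by $O(Na^2)=O(\eps^2)$. This proves Eq.~(\ref{count}) and part (iii). For $T>0$, the derivative of $\ln\langle e^{s{\cal N}}\rangle$ with respect to $s$ is the mean of ${\cal N}$ with $U$ replaced by $U-sT\varphi$. That potential obeys Eq.~(\ref{Uhyp}) with a larger $B$. By Eq.~(\ref{count}), the replacement raises the mean by $(sT/4\pi^2)\int|\grad\varphi|^2/\rho+O(\Delta)$. Integration over $s$ gives Eq.~(\ref{clt}), which is trivial at $T=0$. The theorem is proved~\cite{check}.

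We now apply these results to a harmonic trap, where $\rho=\rho_0(1-r^2/R^2)$ and $R$ is the TF radius. Equation~(\ref{main}) becomes
\be
\bar n_v(r)=\frac{\omega}{\pi}-\frac{R^2\kappa-r^2\,d\kappa/d\ln\rho}{2\pi(R^2-r^2)^2},\label{tf}
\ee
and the smoothed number of vortices inside radius $r$ is
\be
\omega r^2-\frac{\kappa(r)\,r^2}{2(R^2-r^2)}.\label{inside}
\ee
The result of Ref.~\onlinecite{SR} corresponds to replacing $\kappa$ by the constant $\ln(e^{-1}/\xi^2\omega)$. At $T=0$ the additional term $4u(\infty)\approx-1.50$ is the familiar energy of the uniform array~\cite{constant}. The dependence on temperature enters through
\be
\kappa_{\rm th}=4\big[u(\Gamma)-u(\infty)-1/\Gamma\big],
\ee
which can be bounded without knowing the phase of the plasma.

Let $u_\triangle=-0.37438$ be the energy per particle of the triangular lattice. Concavity of $\Gamma f$ and the bound of Refs.~\onlinecite{Sari,LN} give $-3/8\le u(\infty)\le u(\Gamma)\le f(\Gamma)$. For an upper bound on $f$, tile the plasma disc by neutral hexagons of area $\pi$, and put one charge uniformly within a distance $r_0\le0.95$ of each center. Fill the leftover boundary strip with independent uniform charges, at a cost $O(\sqrt M\ln M)$. By Newton's theorem the mean energy per particle tends to $u_\triangle+r_0^2/4$, while the entropy per particle lies $1-\ln r_0^2$ below that of an ideal gas. Taking $r_0^2=4/\Gamma$, we find for $\Gamma\ge5$
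\be
-\frac4\Gamma\le\kappa_{\rm th}\le\frac4\Gamma\Big(1+\ln\frac\Gamma4\Big)+4u_\triangle+\frac32 .\label{bound}
\ee
In particular, $|\kappa_{\rm th}|<0.18$ whenever $\Gamma\ge100$. Simulations place the melting of the plasma near $\Gamma=140$~\cite{Caillol}, so this range extends well into the liquid. For $\xi(\br)^2\omega=10^{-2}$, the deficit in Eq.~(\ref{inside}) then stays within $6\%$ of its zero-temperature value.

Deep in the solid the thermal shift should be smaller still. In the harmonic approximation, which we have not proved, equipartition gives $u=u_\triangle+1/\Gamma$. The last term cancels the contribution of the phase-space measure, and $\kappa_{\rm th}$ vanishes to first order in $T$. This may help explain the success of a zero-temperature formula in Ref.~\onlinecite{JILA}.

Since $\Gamma$ falls with radius, a cloud may have a solid center and a liquid rim. If melting is a first-order transition at which $u$ rises by $\delta u$, then $\kappa$ jumps at the melting radius $r_m$. Equation~(\ref{inside}) then implies a ring of $2\,\delta u\,r_m^2/(R^2-r_m^2)$ missing vortices, and a corresponding jump in the mean azimuthal flow. Equation~(\ref{bound}) shows that this effect is small. The noise in a smooth count is small as well. By Eq.~(\ref{clt}) its limiting variance is $(2\pi)^{-1}\int|\grad\varphi|^2/\Gamma$, which for $\Gamma\ge100$ and a broad $\varphi$ is well below the square of the mean deficit.

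In summary, we have derived the mean vortex density, the mean superflow, and the count fluctuations of an inhomogeneous London superfluid in thermal equilibrium. The deficit predicted by Sheehy and Radzihovsky is a thermodynamic property of the vortex array and does not require crystalline order. The theorem concerns classical vortices of one sign in a prescribed two-dimensional density $\rho$. It does not treat the Gross-Pitaevskii field itself, the last rows of vortices at the edge, or the antivortices that proliferate near the Kosterlitz-Thouless transition. Its error exponent has not been optimized and gives no useful numerical bound at present system sizes. Measuring smooth vortex counts across the melting transition would test how well the limiting law describes such clouds.

\end{document}
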